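\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\RG}{{\mathbb R}\Gamma}
\newcommand{\rig}{{\mathrm{rig}}}
\newcommand{\conv}{{\mathrm{conv}}}
\newcommand{\crys}{{\mathrm{crys}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Isoc}{Isoc}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\wt}{wt}

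\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Rigid and convergent cohomology of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rigid and convergent cohomology agree, and have the same coefficients, on proper algebraic stacks, on stacks with a proper good moduli space or GIT quotient, and on the stack of vector bundles on a curve. When the stack is smooth, crystalline cohomology is therefore a finitely generated integral model of rigid cohomology.
\end{abstract}

\maketitle

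\section{Introduction}
\label{S:introduction}

There are two main kinds of $p$-adic cohomology in characteristic $p$. Rigid cohomology is finite dimensional, has weights, and counts points. Crystalline cohomology is integral and reduces to de Rham cohomology. On a smooth proper variety they agree after inverting $p$, and most applications use both descriptions. More generally, rigid cohomology agrees with convergent cohomology on any proper variety. Cohomological descent extends each of these theories to algebraic stacks. It does not directly extend the comparison, which already fails on the terms of an affine atlas.
\vspace{4pt}

Descent for rigid cohomology is due to Chiarellotto and Tsuzuki \cite{CT,Tsu03}. Zureick-Brown \cite{ZB} proved it on le Stum's overconvergent site \cite{LS}. One of his stated aims was Kedlaya's problem, prompted by the geometric Langlands program, of developing rigid cohomology for stacks. On the crystalline side, Kubrak and Prikhodko \cite{KP19,KP21} showed that many smooth Artin stacks which are not proper still have finitely generated cohomology; their $p$-adic Hodge theory is developed further in \cite{GKP}. Less is known about how the two sides are related. The best result we know of is the recent theorem of Kato and Takeuchi \cite[Theorem 0.1]{KT}. It compares rigid and crystalline cohomology, with constant coefficients, for a smooth proper Deligne--Mumford stack which embeds in a proper Deligne--Mumford stack over the Witt vectors that is smooth near the image.
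\vspace{4pt}

We remove the embedding hypothesis and allow singularities, arbitrary coefficients, and stabilizers of positive dimension. Let $k$ be a perfect field of characteristic $p$, let $W = W(k)$, and let $K = W[1/p]$. Call a stack \defi{GIT-proper} if, \'etale locally over a proper algebraic space, it is the quotient of an affine scheme by $\GL_r$ with a ring of invariants that is finite over the base (Definition \ref{D:GITproper}). Examples are the stacks $[X^{ss}/G]$ of projective geometric invariant theory, and all stacks of finite type with affine diagonal and a proper good moduli space.

\begin{theorem}
\label{T:main}
Let $\calX$ be one of the following algebraic stacks over $k$:
\begin{itemize}
\item[(i)] a proper stack;
\item[(ii)] a stack with a projective morphism to a GIT-proper stack;
\item[(iii)] the stack $\Bun_n^d$ of vector bundles of rank $n$ and degree $d$ on a smooth, projective, geometrically connected curve.
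\end{itemize}
Then the functor $E \mapsto \widehat{E}$ from overconvergent to convergent isocrystals on $\calX$ is an equivalence of categories. For every $E$ and every $i$, the natural map
\[
H^i_{\rig}(\calX, E) \to H^i_{\conv}(\calX, \widehat{E})
\]
is an isomorphism of finite dimensional $K$-vector spaces.
\end{theorem}

No Frobenius structure is assumed on $E$. In (i) and (ii) the stack need not be smooth, liftable, or a global quotient.

\begin{remark}
Case (i) follows quickly from proper descent and Chow's lemma. That argument does not reach (ii) or (iii). These stacks are rarely separated, so the \v{C}ech nerve of a cover by a proper scheme need not be proper; think of $\Spec k \to B\GL_r$. Universal closedness is not enough either. On the projective line with a doubled point, Mayer--Vietoris shows that $H^2_{\conv}$ is infinite dimensional, because $H^1_{\conv}(\A^1)$ is.
\end{remark}

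\begin{remark}
Our substitute for Chow's lemma is Proposition \ref{P:approximation}. After a proper cover, we find a bundle of flag varieties over $\calX$ containing a \emph{proper} open substack whose complement has arbitrarily large codimension in every fiber. The idea has several antecedents. Discarding loci of large codimension is Totaro's method for classifying spaces \cite{Tot}. Adding a flag to remove strictly semistable points goes back to Seshadri \cite{Ses72}. Heinloth and Schmitt \cite{HS} used flagged bundles in this way to study the $\ell$-adic cohomology of stacks of principal bundles, and our proof of (iii) follows their strategy.
\end{remark}

\begin{remark}
Two more general problems are not solved here. We do not know whether rigid and rational crystalline cohomology agree for every smooth stack with finite dimensional Hodge cohomology. Nor do we construct a finitely generated integral model of rigid cohomology for arbitrary open varieties. Such a model cannot satisfy \'etale descent \cite{AC}, and the construction of \cite{ESS} assumes resolution of singularities.
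\end{remark}

\subsection{Applications}
\label{SS:applications}

We note three consequences.

\begin{enumerate}
\item (Integral structures.) If $\calX$ is smooth and as in Theorem \ref{T:main}, then $H^i_{\crys}(\calX/W)$ is finitely generated and $H^i_{\crys}(\calX/W) \otimes_W K \cong H^i_{\rig}(\calX)$ (Corollary \ref{C:crystalline}). In particular, the comparison of \cite{KT} holds for every smooth proper Deligne--Mumford stack.

\item (Weil conjectures.) Over a finite field, the crystalline cohomology of a smooth GIT quotient stack, and of $\Bun_n^d$, is pure. Frobenius has the same characteristic polynomials on it as on $\ell$-adic cohomology (Corollary \ref{C:weil}).

\item (Coefficients on $\Bun_n$.) Every convergent isocrystal on $\Bun_n$ is overconvergent, and hence so is every convergent $F$-isocrystal. This is false on the affine charts of $\Bun_n$ of positive dimension.
\end{enumerate}

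\subsection{Organization of the paper}

Section \ref{S:conventions} fixes notation, and Section \ref{S:background} lists the known results on varieties that we use. Section \ref{S:stacks} defines the two theories for stacks and proves some technical lemmas. Section \ref{S:comparison} proves the three cases of Theorem \ref{T:main} in order, and then the corollaries.

\section{Notation and conventions}
\label{S:conventions}

We keep $k$, $W$ and $K$ as above. A \defi{variety} is a separated scheme of finite type over $k$. A \defi{stack} is a quasi-separated algebraic stack locally of finite type over $k$.
\vspace{3pt}

\textbf{Projective morphisms}: A morphism of stacks is \defi{projective} if it is representable and proper and has a relatively ample line bundle. We write $\PP(\calE)$ for the bundle of rank one quotients of a vector bundle $\calE$, and $\Flag(\calE)$ for the bundle of full flags. A \defi{projective tower} is a finite composition of projective bundles of vector bundles of positive rank. For instance, $\Flag(\calE)$ is a projective tower.
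\vspace{3pt}

\textbf{Descent}: Limits of complexes are taken in the derived $\infty$-category. The $h$-topology on varieties is generated by Zariski covers and proper surjections, and it is finer than the \'etale topology. By de Jong's theorem \cite{dJ}, every variety has an $h$-cover by smooth affine varieties. Our sheaves of complexes are uniformly bounded below. So they satisfy descent for hypercovers, and if the cohomology sheaves vanish in degrees less than $c$, then so does the cohomology of the global sections.
\vspace{3pt}

\textbf{Invariant theory}: We use geometric invariant theory for $\GL_r$ in characteristic $p$ as in \cite{GIT,Ses77}. In particular, the ring of invariants of a finitely generated algebra is finitely generated. If $A \to A'$ is an equivariant surjection of such algebras, then every invariant of $A'$ has a power which lifts to an invariant of $A$.

\section{Background on varieties}
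\label{S:background}

Let $S$ be a variety. The category $\Isoc^{\dagger}(S)$ of overconvergent isocrystals is the category of finitely presented modules on the good overconvergent site of $S$, and $\RG_{\rig}(S,-)$ is the cohomology of that site \cite{LS}. The category $\Isoc(S)$ of convergent isocrystals and the functor $\RG_{\conv}(S,-)$ come in the same way from the site of enlargements \cite{Ogu84,Ogu90}.

An affine enlargement is a flat affine formal $W$-scheme $T$, topologically of finite type, with a map from $T_0 := (T_k)_{\mathrm{red}}$ to $S$. It defines a good overconvergent variety $(T_0 \subset T, T_K)$ over $S$. Restriction to these objects gives a functor $E \mapsto \widehat{E}$ and the usual comparison map
\begin{equation}
\label{E:comparison}
\RG_{\rig}(S,E) \to \RG_{\conv}(S,\widehat{E}).
\end{equation}
This map is functorial in $(S,E)$ and compatible with cup products. We write $\RG_?$ in statements which hold for both theories, with coefficients of the corresponding kind.

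\begin{theorem}
\label{T:known}
The following hold for varieties over $k$.
\begin{itemize}
\item[(a)] The functors $\RG_{\rig}$ and $\RG_{\conv}$ satisfy $h$-descent, and the categories $\Isoc^{\dagger}$ and $\Isoc$ satisfy effective $h$-descent.

\item[(b)] If $S$ is proper, then $\Isoc^{\dagger}(S) \to \Isoc(S)$ is an equivalence, the map \eqref{E:comparison} is an isomorphism, and the cohomology groups are finite dimensional.

\item[(c)] Let $S$ be smooth and affine, and let $h$ generate $H^2_{\rig}(\PP^r)$. Cup product with the powers of $h$ gives an isomorphism
\[
\bigoplus_{j=0}^r \RG_?(S,E)[-2j] \to \RG_?(S \times \PP^r,E).
\]

\item[(d)] Let $S$ be smooth and let $S^{\circ} \subset S$ be open, with complement of codimension at least $c$. Then the fiber of $\RG_?(S,E) \to \RG_?(S^{\circ},E)$ is concentrated in degrees at least $c$. If $c \geq 2$, then $\Isoc^{\dagger}(S) \to \Isoc^{\dagger}(S^{\circ})$ is an equivalence.
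\end{itemize}
\end{theorem}

\begin{proof}
(a) For rigid cohomology see \cite[Theorem 1.1]{ZB}. The papers \cite{CT,Tsu03} prove \'etale and proper descent for pairs $S \subset \overline{S}$. They cover both theories, since convergent cohomology is the case $\overline{S} = S$. Effective descent is proved in \cite[Section 4]{Ogu84} for $\Isoc$ and in \cite{Laz} for $\Isoc^{\dagger}$.

(b) When $S$ is proper the overconvergence condition is empty \cite{Ber96,Ogu90}. By (a), finiteness reduces to the smooth projective case. There it follows from the finiteness of crystalline cohomology \cite{Ogu90}. It is also the special case of Berthelot's conjecture, proved in \cite{Qin}, in which the base is a point.

(c) Choose a smooth affine lift of $S$. The target is the de Rham cohomology of $V \times \PP^{r,\mathrm{an}}$. In the convergent case $V$ is the affinoid tube of $S$, and in the rigid case one takes the colimit over affinoid strict neighborhoods $V$ of the tube. The claim follows from the Hodge cohomology of projective space over an affinoid.

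(d) For rigid cohomology the fiber even lies in degrees at least $2c$, by Tsuzuki's purity theorem for overconvergent isocrystals \cite[Section 4.1]{Tsu99}. The last statement is Kedlaya's purity theorem \cite[Section 5.3]{Ked07}. Neither result needs a Frobenius structure.

For convergent cohomology we may assume that $S$ is affine, with a smooth formal lift $\mathfrak{S}$. Put $Z = S \setminus S^{\circ}$. The complex $\RG_Z(\calO_{\mathfrak{S}})$ is the derived limit of the complexes $\RG_Z(\calO_{\mathfrak{S}}/p^m)$. These lie in degrees at least $c$, because $S$ is Cohen--Macaulay. Each term of the de Rham complex of $E$ is a direct summand of a finite free $\calO_{\mathfrak{S}}[1/p]$-module, and the claim follows.
\end{proof}

\section{Rigid and convergent cohomology of stacks}
\label{S:stacks}

\begin{definition}
For a stack $\calX$ we set
\[
\Isoc^{\dagger}(\calX) = \lim_{S \to \calX} \Isoc^{\dagger}(S), \qquad
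\RG_{\rig}(\calX,E) = \lim_{S \to \calX} \RG_{\rig}(S,E),
\]
where $S$ runs over the varieties mapping to $\calX$. We define $\Isoc(\calX)$ and $\RG_{\conv}(\calX,-)$ in the same way. For $E \in \Isoc^{\dagger}(\calX)$ we denote by $C(\calX,E)$ the cone of
\[
\RG_{\rig}(\calX,E) \to \RG_{\conv}(\calX,\widehat{E}).
\]
We use the same letter for an isocrystal and its pullbacks.
\end{definition}

\begin{remark}
\label{R:descent}
Let $\calY \to \calX$ be a representable surjection which is smooth or proper. Every map from a variety to $\calX$ lifts to $\calY$ locally in the $h$-topology. By Theorem \ref{T:known} (a), each category and each complex just defined is therefore the limit of its values on the \v{C}ech nerve of $\calY \to \calX$. In particular, our definition agrees with the one by \'etale descent used in \cite{KT}.
\end{remark}

\begin{definition}
\label{D:GITproper}
A stack $\calX$ of finite type is \defi{GIT-proper} if there are a morphism $\calX \to M$ to a proper algebraic space, and a finite collection of affine schemes $M_i$ forming an \'etale cover of $M$, such that
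\[
\calX \times_M M_i \cong [\Spec A_i/G_i], \qquad G_i = \GL_{r_i}, \quad r_i \geq 1,
\]
with $A_i^{G_i}$ finite over $\calO(M_i)$. We call the $M_i$ \defi{charts}.
\end{definition}

The condition on a chart is preserved by any affine base change of finite type. For a polynomial extension this is clear, and for a closed immersion it follows from the facts recalled in Section \ref{S:conventions}. Hence $\calX \times_M M'$ is GIT-proper whenever $M' \to M$ is proper.

\begin{example}
(1) Let a reductive group $G$ act on a polarized projective variety $X$. Then $[X^{ss}/G]$ is GIT-proper over the GIT quotient. Indeed, for an embedding $G \subset \GL_r$, the scheme $X^{ss} \times^G \GL_r$ is affine over that quotient.

(2) A stack of finite type with affine diagonal and a proper good moduli space is GIT-proper. By \cite{AHR}, such a stack has the form $[\Spec A/\GL_r]$ \'etale locally on its moduli space.

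(3) Let $\Gm$ act on $\A^m$ with positive weights, and let $X \to \A^m$ be an equivariant projective morphism with a linearized ample line bundle. Then $[X/\Gm]$ falls under case (ii) of Theorem \ref{T:main}.
\end{example}

\subsection{Technical lemmas}

We extend parts (c) and (d) of Theorem \ref{T:known} to stacks.

\begin{lemma}
\label{L:purity}
Let $\calY^{\circ} \subset \calY$ be an open substack with complement $\calZ$. Suppose that either
\begin{itemize}
\item[(a)] $\calY$ is a projective tower over a stack $\calX$, and $\calZ$ has codimension at least $c$ in every fiber, or
\item[(b)] $\calY$ is smooth, and $\calZ$ has codimension at least $c$ in $\calY$.
\end{itemize}
Let $E$ be an isocrystal on $\calY$. Then the fiber of $\RG_?(\calY,E) \to \RG_?(\calY^{\circ},E)$ is concentrated in degrees at least $c$. If $c \geq 2$, then $\Isoc^{\dagger}(\calY) \to \Isoc^{\dagger}(\calY^{\circ})$ is an equivalence.
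\end{lemma}

\begin{proof}
In case (a), send a variety $S \to \calX$ to the fiber of $\RG_?(\calY_S,E) \to \RG_?(\calY^{\circ}_S,E)$. This is an $h$-sheaf, and its global sections are the complex in question. If $S$ is smooth, then $\calY_S$ is a smooth variety in which $\calZ_S$ has codimension at least $c$. By Theorem \ref{T:known} (d) and de Jong's theorem, the cohomology sheaves vanish in degrees less than $c$. Similarly, $\Isoc^{\dagger}(\calY_S) \to \Isoc^{\dagger}(\calY^{\circ}_S)$ is a morphism of $h$-stacks which is an equivalence for smooth $S$. It is thus locally fully faithful and locally essentially surjective, hence an equivalence.

In case (b), choose a hypercover of $\calY$ by disjoint unions of affine varieties smooth over $\calY$, and apply Theorem \ref{T:known} (d) to each term.
\end{proof}

\begin{lemma}
\label{L:tower}
Let $k'/k$ be a finite Galois extension, let $\calY \to \calX_{k'}$ be a projective tower, and let $E \in \Isoc^{\dagger}(\calX)$. Then pullback from $\calX$ to $\calY$ is injective on the cohomology groups of $\RG_{\rig}(-,E)$ and of $C(-,E)$.
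\end{lemma}

\begin{proof}
By Remark \ref{R:descent}, and since $K$ has characteristic zero, the cohomology groups for $\calX$ are the Galois invariants in those for $\calX_{k'}$. So it is enough to treat a single projective bundle $\calY \to \calX$, of relative dimension $r$.

We first construct a Chern class. Rigid cohomology with constant coefficients is homotopy invariant, so $B\Gm$ and $[\A^{m+1}/\Gm]$ have the same rigid cohomology. Lemma \ref{L:purity} (b) then gives $H^2_{\rig}(B\Gm) \cong H^2_{\rig}(\PP^m)$ for $m \geq 3$. Choose a generator, and let $h \in H^2_{\rig}(\calY)$ be its pullback along the map classifying $\calO(1)$. We use the image of $h$ as the Chern class in convergent cohomology. Cup product gives maps
\begin{equation}
\label{E:bundle}
\bigoplus_{j=0}^r \RG_?(\calX,E)[-2j] \to \RG_?(\calY,E)
\end{equation}
which commute with the comparison map and with base change on $\calX$.

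Locally in the $h$-topology, $\calX$ is a smooth affine variety over which the vector bundle is trivial. Hence \eqref{E:bundle} is an isomorphism, by Theorem \ref{T:known} (a) and (c). The same formula follows for the cones, and the summand with $j = 0$ is the pullback map.
\end{proof}

\section{The comparison theorem}
\label{S:comparison}

We say that a stack is \defi{complete} if the conclusion of Theorem \ref{T:main} holds for it. The three cases of the theorem are proved in order, each by reduction to the one before.

\subsection{Proper stacks}

This case uses only descent.

\begin{lemma}
\label{L:completeDescent}
Let $\calY \to \calX$ be a representable proper surjection. If every term of its \v{C}ech nerve is complete, then $\calX$ is complete.
\end{lemma}

\begin{proof}
The equivalence of categories and the comparison of cohomology pass to the limit, by Remark \ref{R:descent}. Finiteness follows from the descent spectral sequence, which lies in the first quadrant.
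\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (i)]
Proper varieties are complete, by Theorem \ref{T:known} (b). By Chow's lemma, a proper algebraic space admits a surjection from a projective variety. The \v{C}ech nerve consists of projective varieties, so proper algebraic spaces are complete. By \cite[Theorem 1.1]{Ols}, a proper stack admits a proper surjection from a projective variety. Now the \v{C}ech nerve consists of proper algebraic spaces, and Lemma \ref{L:completeDescent} applies again.
\end{proof}

\subsection{Approximation}

For the other two cases we use the following criterion.

\begin{proposition}
\label{P:criterion}
Let $\calX$ be a stack. Suppose that for every $c$ there are a finite Galois extension $k'/k$, a projective tower $\calY \to \calX_{k'}$, and open substacks $\calY^{\circ} \subset \calU \subset \calY$, such that
\begin{itemize}
\item[(a)] either $\calY \setminus \calY^{\circ}$ has codimension at least $c$ in every fiber, or $\calX$ is smooth and $\calY \setminus \calY^{\circ}$ has codimension at least $c$ in $\calY$; and
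\item[(b)] $\calU$ is of finite type, and every stack projective over $\calU$ is complete.
\end{itemize}
Then $\calX$ is complete.
\end{proposition}

\begin{proof}
Step 1: (Cohomology). Let $E \in \Isoc^{\dagger}(\calX)$, fix $i$, and take $c \geq i+2$. Consider the maps
\[
H^i C(\calX,E) \to H^i C(\calY,E) \to H^i C(\calU,E) \to H^i C(\calY^{\circ},E).
\]
The first is injective by Lemma \ref{L:tower}. By Lemma \ref{L:purity}, the fiber of $C(\calY,E) \to C(\calY^{\circ},E)$ lies in degrees at least $c-1$, so the composition of the last two maps is injective. But $C(\calU,E) = 0$ by (b). Hence $H^i C(\calX,E) = 0$. The same argument embeds $H^i_{\rig}(\calX,E)$ in the finite dimensional space $H^i_{\rig}(\calU,E)$.
\vspace{4pt}

Step 2: (Full faithfulness). Apply Step 1 to $H^0$ of $E_1^{\vee} \otimes E_2$. This shows that $\Isoc^{\dagger}(\calX) \to \Isoc(\calX)$ is fully faithful. The hypotheses of the proposition are preserved by base change along projective towers and finite \'etale maps. So, for any choice of $\calY$, full faithfulness also holds on each term of the \v{C}ech nerve of $\calY \to \calX$.
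\vspace{4pt}

Step 3: (Essential surjectivity). Let $F \in \Isoc(\calX)$, and choose $\calY$ for $c = 2$. By (b), the pullback of $F$ to $\calU$ is overconvergent, hence so is its pullback to $\calY^{\circ}$. By Lemma \ref{L:purity}, this overconvergent isocrystal extends to some $E \in \Isoc^{\dagger}(\calY)$. The isomorphism $\widehat{E} \cong F$ and its inverse extend from $\calY^{\circ}$ to $\calY$, by the same lemma applied to $H^0_{\conv}$.

Since $F$ comes from $\calX$, the isocrystal $\widehat{E}$ carries a descent datum for $\calY \to \calX$. By Step 2 this comes from a unique descent datum on $E$, which is effective by Remark \ref{R:descent}. The resulting object of $\Isoc^{\dagger}(\calX)$ maps to $F$.
\end{proof}

\subsection{GIT-proper stacks}
\label{SS:GIT}

Let $\calX \to M$ be GIT-proper. Assume for now that $M$ is a variety and that the charts $M_i$ are \emph{open} subschemes of $M$. Put $\calX_i = [\Spec A_i/G_i]$. Let $\calV_i$ be the vector bundle on $\calX_i$ attached to the direct sum of the standard representation of $G_i$ and its dual.

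\begin{definition}
Let $\calX' \to \calX$ be projective. A vector bundle $\calE$ on $\calX'$ is \defi{adapted} if
\begin{itemize}
\item[(1)] it is a quotient of the pullback of a coherent sheaf on $\calX$, and
\item[(2)] over each $\calX_i$, it has the pullback of $\calV_i$ as a direct summand.
\end{itemize}
\end{definition}

Let $\calE$ be adapted, of constant rank $e$, and let $N \geq e$. Set
\[
\calY = \PP(\calE^{\oplus N}) \times_{\calX'} \Flag(\calE).
\]
A point of $\PP(\calE^{\oplus N})$ over $x$ is an $N$-tuple of linear forms on $\calE_x$, up to a common scalar. Let $\calY^{\circ} \subset \calY$ be the open substack where these forms span $\calE_x^{\vee}$. Its complement has codimension $N-e+1$ in every fiber over $\calX'$.

\begin{proposition}
\label{P:approximation}
There is an open substack $\calU \subset \calY$ which contains $\calY^{\circ}$ and is proper over $k$.
\end{proposition}

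\begin{proof}
Write $\calY \times_M M_i = [Y_i/G_i]$, with $Y_i$ projective over $\Spec A_i$. Points and subgroups are taken over $\overline{k}$.
\vspace{4pt}

Step 1: (A generic polarization). Let $H$ be the pullback to $\calY$ of $\calO(1)$ on $\PP(\calE^{\oplus N})$. By condition (1), $H$ is globally generated on each $Y_i$. Let $Q_1, \ldots, Q_e$ be the graded pieces of the universal flag. Let $P$ be a line bundle on $\calY$ which is ample relative to $\calX$.

For $y \in Y_i$, let $S_y$ be the largest subtorus of the diagonal torus of $G_i$ which fixes $y$. It acts by characters on the fibers of $H, P, Q_1, \ldots, Q_e$ at $y$. Only finitely many tori $S_y$ occur, since $Y_i$ embeds equivariantly in the product of a representation and the projective space of a representation. The characters are locally constant on the fixed locus of each such torus. So, as $i$ and $y$ vary, there are only finitely many possibilities for $S_y$ together with these characters.

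Call a line bundle on $\calY$ \defi{generic} if $S_y$ acts nontrivially on its fiber at $y$ whenever $S_y \neq 1$. If $S_y \neq 1$, then $S_y$ acts nontrivially on the fiber of $\calE$ by condition (2), hence on the fiber of some $Q_j$. Therefore $Q = \bigotimes_j Q_j^{\chi_j}$ is generic for every $\chi \in \mathbb{Z}^e$ outside finitely many hyperplanes. Fix such a $\chi$.

Each of the finitely many possibilities above excludes at most one exponent in the next two choices. Fix $m$ so large that $P' = P^m \otimes Q$ is generic and relatively ample. Then
\[
L = H^{m'} \otimes P'
\]
is generic and relatively ample for all large $m'$. We impose one more lower bound on $m'$ in Step 3.
\vspace{4pt}

Step 2: (Properness). Let $Y_i^{ss} \subset Y_i$ be the locus where some invariant section of a positive power of $L$ does not vanish. Invariant sections are the same as sections over the stack $\calY \times_M M_i$, and their formation commutes with localization on $M_i$. So the stacks $[Y_i^{ss}/G_i]$ glue to an open substack $\calU \subset \calY$.

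We claim that every point of $Y_i^{ss}$ has a finite stabilizer. If not, then some orbit which is closed in $Y_i^{ss}$ has a stabilizer of positive dimension. This orbit is affine, so the reduced identity component of the stabilizer is reductive \cite{Ric}, and contains a nontrivial torus. After conjugating, we find $y \in Y_i^{ss}$ with $S_y \neq 1$. An invariant section which is nonzero at $y$ forces $S_y$ to act trivially on the fiber of $L$. This contradicts the genericity of $L$.

Thus every semistable point is stable. So $G_i$ acts properly on $Y_i^{ss}$, and $[Y_i^{ss}/G_i]$ is proper over its coarse space
\[
\Proj \bigoplus_{a \geq 0} H^0(Y_i,L^a)^{G_i};
\]
see \cite[Chapters 1 and 2]{GIT} and \cite{Ses77}. This scheme is projective over $\Spec A_i^{G_i}$, and hence over $M_i$. Therefore $\calU$ is proper over $M$, and so over $k$.
\vspace{4pt}

Step 3: (Points of $\calY^{\circ}$ are semistable). Suppose that $y \in Y_i$ lies over $\calY^{\circ}$ and is not semistable. Choose a nonzero vector $\tilde{y}$ in the fiber of $L^{-1}$ at $y$, and view it as a point of the affine cone $\Spec \bigoplus_a H^0(Y_i,L^a)$. Its orbit closure meets the zero section. By \cite[Theorem 1.4]{Kem}, there is a cocharacter $\lambda$ of $G_i$ such that $\lambda(t)\tilde{y}$ tends to a point of the zero section as $t \to 0$. The image of $\lambda(t)y$ in $\Spec A_i$ then has a limit. By properness, $t \mapsto \lambda(t)y$ extends to a map $\gamma \colon \A^1 \to Y_i$.

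After conjugating, we may assume that $\lambda = \mathrm{diag}(t^{\lambda_1}, \ldots, t^{\lambda_{r_i}})$. Put $\|\lambda\| = \max_j |\lambda_j|$. For a line bundle $J$ on $\calY$, choose a nonzero vector $v$ in the fiber of $J^{-1}$ at $y$. Let $\wt(J)$ be the order of the pole at $t=0$ of the section $\lambda(t)v$ of $\gamma^*J^{-1}$. This integer is additive in $J$, and it equals the weight of $\lambda$ on the fiber of $J$ at $\gamma(0)$. By the choice of $\lambda$ we have $\wt(L) < 0$.

The cocharacter $\lambda$ factors through $S_{\gamma(0)}$. By the finiteness in Step 1, there is a constant $C_0$, independent of $i$, $y$, $\lambda$ and $m'$, such that
\[
|\wt(P')| \leq C_0 \|\lambda\|.
\]
On the other hand, condition (2) gives equivariant maps of vector bundles on $Y_i$,
\[
H^{-1} \to (\calE^{\vee})^{\oplus N} \to (\calV_i^{\vee})^{\oplus N}.
\]
Here $\calV_i^{\vee}$ is the constant bundle attached to a representation whose $\lambda$-weights are the $\pm\lambda_j$. Since $y$ lies over $\calY^{\circ}$, the image of a nonzero $v \in H^{-1}_y$ is an $N$-tuple which spans this representation. One of its entries therefore has a nonzero component of weight $-\|\lambda\|$. So the image of $\lambda(t)v$ has a pole of order $\|\lambda\|$, which gives $\wt(H) \geq \|\lambda\|$.

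We conclude that $\wt(L) \geq (m' - C_0)\|\lambda\|$. For $m' \geq C_0$ this contradicts $\wt(L) < 0$, and so $\calY^{\circ} \subset \calU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (ii)]
Let $\calX' \to \calX$ be projective, with $\calX \to M$ GIT-proper. We show that $\calX'$ is complete.
\vspace{4pt}

Step 0: (Reduction to open charts). By Chow's lemma and normalization, there is a proper surjection $M' \to M$ from a normal projective variety. Replace each component of $M'$ by its normalization in a finite Galois extension of its function field which splits the generic fibers of all the $M_i \times_M M'$. By Zariski's main theorem, each $M_i \times_M M'$ is now a disjoint union of open subschemes of $M'$. So $M'$ has an affine open cover whose members map to the charts $M_i$. The same holds for every term $M'_j$ of the \v{C}ech nerve of $M' \to M$, and these terms are projective varieties.

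By Lemma \ref{L:completeDescent} it suffices to treat the stacks $\calX' \times_M M'_j$. We may thus assume that $M$ is a variety and that the charts are open.
\vspace{4pt}

Step 1: (Reduction to the case of an adapted bundle). Extend $\calV_i$ to a coherent sheaf $\calF_i$ on $\calX$ \cite[Corollaire 15.5]{LMB}. The Grassmannian of locally free quotients of $\calF_i$ of rank $2r_i$ is projective over $\calX$, and it is an isomorphism over $\calX_i$. Let $\calX^{(i)}$ be the disjoint union of this Grassmannian and the reduced closed substack $\calX \setminus \calX_i$. Let $\calE_i$ be the universal quotient on the first piece and zero on the second.

Let $\calX''$ be the fiber product over $\calX$ of $\calX'$ and all the $\calX^{(i)}$. Then $\calX'' \to \calX'$ is projective and surjective, and the direct sum of the pullbacks of the $\calE_i$ is an adapted bundle on $\calX''$. Each term of the \v{C}ech nerve of $\calX'' \to \calX'$ is projective over $\calX''$, so it also carries an adapted bundle. By Lemma \ref{L:completeDescent} we may assume that $\calX'$ carries one. Passing to connected components, we may assume that its rank $e$ is constant.
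\vspace{4pt}

Step 2: (Conclusion). Given $c$, apply Proposition \ref{P:approximation} with $N = e + c$. A stack projective over $\calU$ is proper, hence complete by case (i). So Proposition \ref{P:criterion} applies to $\calX'$.
\end{proof}

\subsection{Vector bundles on a curve}

The stack $\Bun_n^d$ is not quasi-compact for $n \geq 2$. We approximate it by stacks of semistable parabolic bundles.

\begin{proof}[Proof of Theorem \ref{T:main} (iii)]
Let $\Sigma$ be the curve and let $\calX = \Bun_n^d$, which is a smooth stack. For $n = 1$ it is a $\Gm$-gerbe over a component of the Picard scheme, hence GIT-proper. Assume that $n \geq 2$, and fix $c$. By bounding the Harder--Narasimhan polygon, we find a quasi-compact open substack $\calX_0 \subset \calX$ whose complement has codimension at least $c$.
\vspace{4pt}

Step 1: (Families of subbundles). Choose an effective divisor $D$ on $\Sigma$ such that $B(D)$ and $B^{\vee}(D)$ are globally generated for every geometric point $B$ of $\calX_0$. Let $B' \subset B$ be a subbundle of rank $r$ and degree $d'$. The bundle $(B'^{\vee} \otimes B/B')(2D)$ is a quotient of $B^{\vee}(D) \otimes B(D)$, so it is globally generated. A globally generated bundle on a curve contains a trivial subsheaf of full rank, so its $h^0$ is at most its degree plus its rank. Since $B'^{\vee} \otimes B/B'$ has degree $rd - nd'$, we get
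\begin{equation}
\label{E:subbundles}
\dim \Hom(B',B/B') \leq rd - nd' + b, \qquad b := n^2(2\deg D + 1).
\end{equation}
The left side is the dimension of a tangent space to the scheme of subbundles of $B$ of rank $r$ and degree $d'$. So the dimension of that scheme obeys the same bound.
\vspace{4pt}

Step 2: (Parabolic bundles). Let $N \geq n(b+c)$. Choose a finite Galois extension $k'/k$ and distinct points $x_1, \ldots, x_N \in \Sigma(k')$. Let $\calY \to \calX_{k'}$ be the projective tower which classifies a bundle $B$ together with lines $l_j \subset B_{x_j}$. For a subbundle $B'$ as above, let $s$ be the number of indices $j$ with $l_j \subset B'_{x_j}$. Let $\calU \subset \calY$ be the locus where every subbundle with $0 < r < n$ satisfies
\begin{equation}
\label{E:parabolic}
d' + \frac{s}{n} \leq \frac{r}{n}\left(d + \frac{N}{n}\right).
\end{equation}
This is the open substack of semistable parabolic bundles, with weight $1/n$ on each line and weight $0$ on each quotient. By the construction of the moduli space of such bundles \cite{MS,Yok}, we have $\calU = [R/\GL_{\nu}]$, where $R$ has a projective good quotient. So $\calU$ is GIT-proper, and every stack projective over $\calU$ is complete by case (ii).
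\vspace{4pt}

Step 3: (Codimension). Fix a geometric point $B$ of $\calX_0$. A subbundle which violates \eqref{E:parabolic} has
\[
s > rd - nd' + \frac{rN}{n}.
\]
Only finitely many degrees $d'$ can occur, because $d'$ is bounded above and $s \leq N$. For a fixed $B'$, the conditions $l_j \subset B'_{x_j}$ for $s$ chosen indices cut out a locus of codimension $s(n-r) \geq s$ in the fiber of $\calY$ over $B$. Now let $B'$ vary. By \eqref{E:subbundles}, the locus swept out has codimension at least
\[
s - (rd - nd' + b) > \frac{N}{n} - b \geq c.
\]
So $\calY \setminus \calU$ has codimension at least $c$ in each fiber over $\calX_0$. By the choice of $\calX_0$, it has codimension at least $c$ in $\calY$. Proposition \ref{P:criterion} applies with $\calY^{\circ} = \calU$.
\end{proof}

\subsection{Smooth stacks}

The crystalline cohomology of a smooth stack is defined by smooth descent from affine varieties, as in \cite{KP21}.

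\begin{corollary}
\label{C:crystalline}
Let $\calX$ be smooth and as in Theorem \ref{T:main}. Then each $H^i_{\crys}(\calX/W)$ is a finitely generated $W$-module, and there is a natural isomorphism
\[
H^i_{\rig}(\calX) \cong H^i_{\crys}(\calX/W) \otimes_W K.
\]
\end{corollary}

\begin{proof}
For a smooth variety $S$ there is a natural isomorphism $\RG_{\conv}(S) \cong \RG_{\crys}(S/W) \otimes_W K$ \cite{Ogu90}. Inverting $p$ commutes with totalizations of complexes in nonnegative degrees. So the isomorphism extends to quasi-compact smooth stacks, by using a hypercover by smooth affine varieties. The proof of Theorem \ref{T:known} (d) for convergent cohomology also works for integral crystalline cohomology. In each degree we may therefore replace $\Bun_n^d$ by a large quasi-compact open substack, and the isomorphism holds for $\Bun_n^d$ too. Now apply Theorem \ref{T:main}.

Finite generation is proved as in \cite{KP21}. The complex $\RG_{\crys}(\calX/W)$ is derived $p$-complete, and its reduction modulo $p$ is de Rham cohomology. By the Hodge spectral sequence \cite{KP19}, it suffices to show that perfect complexes of bounded amplitude on $\calX$ have finite dimensional cohomology groups.

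In case (i) this is the coherence theorem for proper stacks \cite{Ols}. In case (ii), push forward first to the GIT-proper stack and then to $M$. The second step preserves coherence, because $H^j(G_i,F)$ is a finite $A_i^{G_i}$-module for each finite equivariant $A_i$-module $F$ \cite{TvdK}. In case (iii), pullback to the projective tower $\calY$ does not change coherent cohomology. Restriction to $\calU$ does not change it in a given degree once $c$ is large, so we are reduced to case (ii).
\end{proof}

\begin{corollary}
\label{C:weil}
Let $k = \mathbb{F}_q$. Let $\calX$ be either $\Bun_n^d$, or a smooth stack projective over a GIT-proper stack $[X/\GL_r] \to M$, where $M$ is a variety and $X$ is affine over $M$. Then the $q$-Frobenius on $H^i_{\crys}(\calX/W) \otimes_W K$ is pure of weight $i$. Its characteristic polynomial has rational coefficients, and equals that of geometric Frobenius on $H^i(\calX_{\overline{k}},\mathbb{Q}_{\ell})$ for every prime $\ell \neq p$.
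\end{corollary}

\begin{proof}
By Corollary \ref{C:crystalline} we may work with rigid cohomology. Write $H^i$ for either rigid or $\ell$-adic cohomology. Proper descent, the cohomological part of Lemma \ref{L:purity}, and formula \eqref{E:bundle} hold in both theories. In \eqref{E:bundle}, Frobenius multiplies $h$ by $q$. By induction on the degree, the corollary for $\calX$ in degrees at most $i$ is therefore equivalent to the same statement for a projective tower over $\calX$.

Consider first the quotient case. Let $\calV$ be the bundle attached to the sum of the standard representation of $\GL_r$ and its dual. Then $\calE = \calV \oplus \calO$ is adapted on $\calX$. Form $\calY^{\circ} \subset \calU \subset \calY$ as in Proposition \ref{P:approximation}, with $N$ so large that $H^j(\calY) \cong H^j(\calY^{\circ})$ for $j \leq i$. An automorphism of a point of $\calY^{\circ}$ acts on $\calE$ by a scalar, which must be $1$ because of the summand $\calO$. So $\calY^{\circ}$ has trivial stabilizers, and it is an open subscheme of the coarse space of $\calU$. In particular it is a smooth variety.

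For $j \leq i$, the group $H^j(\calY^{\circ})$ is a quotient of $H^j(\calU)$. The proper stack $\calU$ has a proper hypercover by smooth projective varieties, so $H^j(\calU)$ has weights at most $j$ \cite{Del,KM}. On the other hand, for every $j$ the weights of $H^j(\calY^{\circ})$ are at least $j$, since $\calY^{\circ}$ is a smooth variety \cite{Del,Ked06}. Thus $H^j(\calY^{\circ})$ is pure of weight $j$ for $j \leq i$, and weight $i$ occurs only in degree $i$.

The characteristic polynomial on $H^i(\calY^{\circ})$ can therefore be read off from the zeros and poles of weight $i$ of the alternating product of all the characteristic polynomials. By the trace formula and Poincar\'e duality (for rigid cohomology, \cite{ELS,Ber97}), this product is determined by the zeta functions of the components of $\calY^{\circ}$. So the polynomial is rational and is the same in both theories. This proves the corollary in degrees at most $i$ for $\calY$, and hence for $\calX$.

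For $\Bun_n^d$, repeat the proof of Theorem \ref{T:main} (iii) with a set $\{x_1, \ldots, x_N\}$ that is stable under the Galois group. Then $\calY$ and $\calU$ descend to $k$. The quotient case applies to $\calU$, so the corollary holds for $\calY$ in degrees at most $c-2$. Over $k'$, formula \eqref{E:bundle} shows that $H^*(\calY)$ is free over $H^*(\calX)$ on the monomials $h_1^{a_1} \cdots h_N^{a_N}$ with $0 \leq a_j < n$, where $h_j$ is the Chern class of the $j$th line. In both theories, Frobenius permutes the $h_j$ according to its action on the $x_j$ and multiplies them by $q$. Induction on the degree now gives the result for $\calX$.
\end{proof}

\begin{thebibliography}{TvdK10}

\bibitem[AC21]{AC} T.~Abe and R.~Crew, \emph{Integral $p$-adic cohomology theories}, arXiv:2108.07608.

\bibitem[AHR19]{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

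\bibitem[Ber96]{Ber96} P.~Berthelot, \emph{Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie}, Pr\'epublication IRMAR 96-03, 1996.

\bibitem[Ber97]{Ber97} P.~Berthelot, \emph{Dualit\'e de Poincar\'e et formule de K\"unneth en cohomologie rigide}, C. R. Acad. Sci. Paris \textbf{325} (1997).

\bibitem[CT03]{CT} B.~Chiarellotto and N.~Tsuzuki, \emph{Cohomological descent of rigid cohomology for \'etale coverings}, Rend. Sem. Mat. Univ. Padova \textbf{109} (2003).

\bibitem[dJ96]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).

\bibitem[Del80]{Del} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[ESS21]{ESS} V.~Ertl, A.~Shiho, and J.~Sprang, \emph{Integral $p$-adic cohomology theories for open and singular varieties}, arXiv:2105.11009.

\bibitem[ELS93]{ELS} J.-Y.~\'Etesse and B.~le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents I}, Math. Ann. \textbf{296} (1993).

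\bibitem[GKP22]{GKP} H.~Guo, D.~Kubrak, and A.~Prikhodko, \emph{Rational $p$-adic Hodge theory for $d$-de Rham-proper stacks}, arXiv:2211.17227.

\bibitem[HS10]{HS} J.~Heinloth and A.~Schmitt, \emph{The cohomology rings of moduli stacks of principal bundles over curves}, Doc. Math. \textbf{15} (2010).

\bibitem[KT26]{KT} H.~Kato and D.~Takeuchi, \emph{Notes on crystalline and rigid cohomology of Deligne--Mumford stacks}, arXiv:2612.50526.

\bibitem[KM74]{KM} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974).

\bibitem[Ked06]{Ked06} K.~Kedlaya, \emph{Fourier transforms and $p$-adic `Weil II'}, Compos. Math. \textbf{142} (2006).

\bibitem[Ked07]{Ked07} K.~Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I: Unipotence and logarithmic extensions}, Compos. Math. \textbf{143} (2007).

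\bibitem[Kem78]{Kem} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem[KP19]{KP19} D.~Kubrak and A.~Prikhodko, \emph{Hodge-to-de Rham degeneration for stacks}, arXiv:1910.12665.

\bibitem[KP21]{KP21} D.~Kubrak and A.~Prikhodko, \emph{$p$-adic Hodge theory for Artin stacks}, arXiv:2105.05319.

\bibitem[LMB00]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Laz22]{Laz} C.~Lazda, \emph{A note on effective descent for overconvergent isocrystals}, J. Number Theory \textbf{237} (2022).

\bibitem[LS11]{LS} B.~le Stum, \emph{The overconvergent site}, M\'em. Soc. Math. Fr. \textbf{127} (2011).

\bibitem[MS80]{MS} V.~B.~Mehta and C.~S.~Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980).

\bibitem[MFK94]{GIT} D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

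\bibitem[Ogu84]{Ogu84} A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology II: Convergent isocrystals}, Duke Math. J. \textbf{51} (1984).

\bibitem[Ogu90]{Ogu90} A.~Ogus, \emph{The convergent topos in characteristic $p$}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[Ols05]{Ols} M.~Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. \textbf{198} (2005).

\bibitem[Qin26]{Qin} J.~Qin, \emph{The arithmetic de Rham stack}, arXiv:2608.20203.

\bibitem[Ric77]{Ric} R.~W.~Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977).

\bibitem[Ses72]{Ses72} C.~S.~Seshadri, \emph{Quotient spaces modulo reductive algebraic groups}, Ann. of Math. \textbf{95} (1972).

\bibitem[Ses77]{Ses77} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977).

\bibitem[Tot99]{Tot} B.~Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. \textbf{67} (1999).

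\bibitem[TvdK10]{TvdK} A.~Touz\'e and W.~van der Kallen, \emph{Bifunctor cohomology and cohomological finite generation for reductive groups}, Duke Math. J. \textbf{151} (2010).

\bibitem[Tsu99]{Tsu99} N.~Tsuzuki, \emph{On the Gysin isomorphism of rigid cohomology}, Hiroshima Math. J. \textbf{29} (1999).

\bibitem[Tsu03]{Tsu03} N.~Tsuzuki, \emph{Cohomological descent of rigid cohomology for proper coverings}, Invent. Math. \textbf{151} (2003).

\bibitem[Yok93]{Yok} K.~Yokogawa, \emph{Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves}, J. Math. Kyoto Univ. \textbf{33} (1993).

\bibitem[ZB14]{ZB} D.~Zureick-Brown, \emph{Cohomological descent on the overconvergent site}, Res. Math. Sci. \textbf{1} (2014).

\end{thebibliography}

\end{document}
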